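\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newcommand{\E}{\mathcal E}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Efficient and Strategy-Proof Exchange on Local Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider exchange economies in which the designer knows every agent's preferences up to an arbitrarily small error. Each agent's preference lies in her own open set of smooth homothetic preferences. We prove that every Pareto efficient and strategy-proof mechanism on such a domain gives the whole endowment to one agent at each profile. The numbers of agents and goods are arbitrary, and the mechanism need not be continuous, measurable, or non-bossy. This conclusion was known for the unrestricted domain, and for local domains when there are at least as many goods as agents. It follows that an efficient mechanism can be manipulated by an arbitrarily small lie arbitrarily close to any profile at which it divides the endowment. The proof uses the Halpern--L\"auchli partition theorem to fix the set of agents who consume, and then studies the supporting price.
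\end{abstract}

\section{Introduction}

An allocation mechanism divides a stock of goods among agents on the basis of the preferences they report. Since Hurwicz (1972), it has been understood that efficiency is hard to reconcile with truthful reporting. Zhou (1991) showed that with two agents only dictatorships achieve both. Momi (2020) showed that with any number of agents an efficient and strategy-proof mechanism is \emph{alternately dictatorial}: at each profile, somebody receives everything. These theorems concern a designer who must be prepared for all preferences. A designer with good demand estimates needs a mechanism that works only near one profile, and might hope to do better.

This paper shows that she cannot. We let each agent's domain be any non-empty open set of smooth homothetic preferences. The sets may be as small as we like and may differ across agents. Every efficient and strategy-proof mechanism on their product is alternately dictatorial. Momi (2018) obtained this conclusion when the number of goods is at least the number of agents. To our knowledge, the case of more agents than goods has remained open.

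Two difficulties arise in that case. First, an agent can change who else consumes without changing her own bundle. We address this with Ramsey theory. From a mechanism that divides the endowment at even one profile, we extract either a mechanism in which a fixed set of agents always consumes, or an agent who consumes almost everything. Second, when agents outnumber goods, the supporting price does not determine the allocation, because wealth can be moved among the agents without disturbing market clearing. We therefore study the price rather than the allocation. We show that it is continuous on some open set, and that on this set some agent can dictate it along a curve. A final argument shows that no agent can have that power.

\subsection*{Two Motivating Examples}

The first example, adapted from Satterthwaite and Sonnenschein (1981), shows that the recipient can vary however small the domain is.

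\begin{example}[A changing recipient]
There are three agents. Split agent 3's domain into two arbitrary non-empty parts. Agent 1 receives everything if agent 3 reports a preference in the first part, and agent 2 receives everything otherwise.
\end{example}

Nobody affects her own bundle, so the mechanism is strategy-proof, and it is efficient. Both parts may be dense, so shrinking the domain need not stabilize the set of consumers. The second example shows what transfers of wealth can accomplish.

\begin{example}[Wealth absorbs demand]\label{ex:absorb}
There is one unit of each of two goods. Agents 2 and 3 are known to have Cobb--Douglas preferences, with expenditure shares $1/4$ and $3/4$ on the first good. Agent 1 buys what she likes at prices $(1,1)$ with wealth $2/3$. If she buys $x$ units of the first good, agents 2 and 3 shop at the same prices with wealths $2x$ and $4/3-2x$.
\end{example}

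Markets clear, the allocation is efficient, and agent 1 has no reason to lie. Our theorem implies that no such scheme survives once agents 2 and 3 also have a little private information.

\subsection*{Related Literature}

The closest papers are by Momi. Momi (2013) treats three agents, Momi (2017) treats economies with at least as many goods as agents, and Momi (2020) removes that restriction on the unrestricted domain. Momi (2018) proves the local theorem under the restriction. A later version of that paper, which we cite from memory, poses the general local problem as open even for mechanisms with a minimum consumption guarantee. It rules out such guarantees when all agents have the same local domain, and observes that local impossibility can fail when boundary allocations are efficient. Our boundary condition on preferences excludes that case. Our proof does not use these results.

Other work restricts the domain or adds axioms. Schummer (1997), Ju (2003), and Hashimoto (2008) prove two-agent dictatorship on restricted domains. Kato and Ohseto (2002) construct many-agent mechanisms in which every agent is sometimes the recipient. Serizawa and Weymark (2003) exclude minimum consumption guarantees. Goswami, Mitra, and Sen (2014) obtain dictatorship in quasilinear economies under non-bossiness and a continuity condition. Hurwicz and Walker (1990) and Tierney (2016) study generic inefficiency and dense manipulability with quasilinear preferences.

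Several of our tools are borrowed. Making an indifference surface more curved at the assigned bundle is the usual Maskin-monotonicity argument of this literature. Lemma~\ref{lem:pad} is a form of the positive association of differences of Roberts (1979), and the first step in the proof of Proposition~\ref{prop:ties} is a local form of his theorem; see also Lavi, Mu'alem, and Nisan (2009). Our use of signed product measures extends the differencing test for budget balance in Walker (1980). We also use the theorems of Halpern and L\"auchli (1966) and Asplund (1963), which we state where they are needed.

Section~\ref{sec:model} describes the model and Section~\ref{sec:main} states the theorem. Section~\ref{sec:setter} rules out price setters. Section~\ref{sec:reduction} fixes the set of consumers. Sections~\ref{sec:ties} and~\ref{sec:cont} analyze the price and finish the proof. Section~\ref{sec:conclusion} concludes. Omitted proofs are in the appendix.

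\section{Model}\label{sec:model}

There are $n\ge2$ agents, $L\ge2$ goods, and an endowment $\omega\in\R^L_{++}$. An allocation is a list of bundles $x_i\in\R^L_+$ with $\sum_i x_i\le\omega$.

\begin{assumption}\label{ass}
Every utility function $u:\R^L_+\to\R$ is continuous, concave, homogeneous of degree one, and zero on the boundary. On $\R^L_{++}$ it is positive and $C^\infty$, and its Hessian has rank $L-1$.
\end{assumption}

Cobb--Douglas utilities are examples. We describe a preference by its expenditure function $e(p)=\inf\{p\cdot x:u(x)\ge1\}$, which we call a \emph{type}. Prices lie in the unit simplex unless we specify another normalization.

By standard duality, the set $\E$ of types consists of the continuous, concave, degree-one homogeneous functions on $\R^L_+$ that are positive and smooth in the interior, have Hessian of rank $L-1$ there, and satisfy $|\nabla e(p)|\to\infty$ as $p$ approaches the boundary of the simplex. For $x\gg0$ and $q\gg0$,
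\begin{equation}\label{eq:dual}
\frac1{u(x)}=\max_p\frac{e(p)}{p\cdot x},\qquad u(\nabla e(q))=1,\qquad p\cdot\nabla e(q)\ge e(p),
\end{equation}
with equality in the last relation only at $p=q$. Demand at price $q$ and wealth $w$ is $w\nabla\log e(q)$. Utilities carry the same decorations as their types, so $u_i'$ belongs to $e_i'$.

\paragraph{Local domains.} Give $\E$ the uniform norm on the simplex. This makes it a separable metric space. By \eqref{eq:dual}, monotonicity, and concavity, convergence of types implies locally uniform convergence of utilities, and of $\nabla e$ and $\nabla u$ in the interior. Hence a set of preferences that is open for locally uniform convergence of utilities is also open in our sense.

\begin{definition}
A \emph{cell} is a product of non-empty open subsets of $\E$, one for each agent under consideration.
\end{definition}

\paragraph{Mechanisms.} A mechanism $f$ assigns an allocation to each profile in a cell. It is \emph{efficient} if its allocations are Pareto efficient. It is \emph{strategy-proof} if $u_i(f_i(e))\ge u_i(f_i(e_i',e_{-i}))$ whenever both profiles are in the cell. It is \emph{alternately dictatorial} if at every profile some agent receives $\omega$.

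At an efficient allocation, the bundles sum to $\omega$ and each is either zero or interior. There is a unique supporting price $p\gg0$, and each bundle is a multiple of $\nabla e_i(p)$.

\paragraph{Perturbing types.} A type $e$ is \emph{tangent} to $(q,d)$ if $\nabla e(q)$ is a positive multiple of $d$. We use two constructions.

First, let $\varphi$ be smooth on the open simplex and constant outside a given compact set. If $\varphi$ is small in $C^2$, then $e\exp(\varphi)$, extended homogeneously, is a type. Taking $\varphi$ to be a cutoff times an affine function shows that if $e$ is tangent to $(q,d)$, then every nearby pair has a tangent type near $e$, chosen continuously in the pair. A \emph{penalty} for a finite set $Z$ is a small $\varphi\ge0$ of this kind that vanishes exactly on $Z$.

Second, define the \emph{smoothed minimum} $M(a_1,\dots,a_r)=\mathbb E\min_k\zeta_ka_k$. Here $\zeta_1=1$, and the other $\zeta_k$ are independent with mean one and a smooth density supported in $[1-\eta,1+\eta]$, for a small $\eta>0$. The function $M$ is smooth, concave, homogeneous, and nondecreasing. It lies between $(1-\eta)\min_ka_k$ and $\min_ka_k$, and equals $a_k$ when $a_k\le\frac{1-\eta}{1+\eta}a_l$ for all $l\ne k$. Its partial derivatives sum to at least $1-\eta$, so the smoothed minimum of types is a type. So is the sum of a type and a positive linear function. We write $e+\delta$ for $p\mapsto e(p)+\delta\,\one\cdot p$.

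\section{Alternate Dictatorship}\label{sec:main}

\begin{theorem}\label{thm:main}
For all $n\ge2$ and $L\ge2$, every efficient and strategy-proof mechanism on a cell is alternately dictatorial.
\end{theorem}

An alternately dictatorial mechanism is efficient, and it is strategy-proof exactly when nobody's report affects whether she is the recipient. The theorem therefore characterizes the efficient and strategy-proof mechanisms on any cell. It has two immediate consequences.

\begin{corollary}
No efficient and strategy-proof mechanism on a cell guarantees positive consumption to two agents. In particular, none is individually rational when two agents own interior endowments.
\end{corollary}

\begin{corollary}
Let $f$ be an efficient mechanism on a cell, and suppose that two agents consume at $e$. Every neighborhood of $e$ contains profiles $e'$ and $(e_i'',e'_{-i})$ such that agent $i$ of type $e_i'$ gains by reporting $e_i''$.
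\end{corollary}

The second corollary is the theorem applied to small cells around $e$.

\section{Price Setters}\label{sec:setter}

We begin with the configuration to which every case will be reduced. Fix an agent, labeled $0$, a non-empty set $I'$ of other agents, and types $e_j$ for $j\in I'$. Normalize prices to lie in a hyperplane $\{p:p\cdot\bar x=1\}$ with $\bar x\gg0$. Write them as $q^*+\pi$, where $q^*\gg0$ and $\pi$ is expressed in Euclidean coordinates on $\R^{L-1}$. Fix a unit vector $s$ and a closed ball around $q^*$ that consists of positive prices.

A \emph{price path} is a map $q(t)=q^*+ts+y(t)$ on an interval $[0,t_0]$, where $t_0>0$, $y(0)=0$, $y(t)\perp s$, and $y$ is $1$-Lipschitz. A type $b_j$ is a \emph{$\delta$-tilt} of $e_j$ if $\|b_j-e_j\|<\delta$ and, for some $\varepsilon>0$, the $\pi$-gradient of $\log(b_j/e_j)$ is within $\varepsilon/4$ of $\varepsilon s$ throughout the ball. Thus tilts shift demand in roughly the direction $s$.

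\begin{definition}\label{def:setter}
Agent $0$ \emph{sets prices} in an efficient mechanism if the following holds for some such data, some price path, and some $\delta>0$. Each $t$ has a sequence of reports $e_0^{t,m}$, and each $\delta$-tilt $b_j$ has a sequence of reports $b_j^m\to b_j$. The reports of any remaining agents are fixed. For all $t,t'$ and every profile $b$ of $\delta$-tilts:
\begin{enumerate}
\item[(P1)] the supporting price at $(e_0^{t,m},b^m)$ converges to $q(t)$;
\item[(P2)] only agents in $I'\cup\{0\}$ consume there, and the total bundle $X^m(t,b)$ of $I'$ is nonzero;
\item[(P3)] $r^m\cdot X^m(t,b)\le r^m\cdot X^m(t',b)$ for some prices $r^m\to q(t)$.
\end{enumerate}
\end{definition}

Condition (P3) says that agent $0$ leaves to the others the total bundle that is cheapest at the price she induces.

\begin{proposition}\label{prop:setter}
No agent sets prices in an efficient and strategy-proof mechanism.
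\end{proposition}

If agent $0$ sets prices, the others face budget sets, so nobody's wealth depends on her own report. By (P3), their total wealth changes along the path just as Slutsky compensation requires. We average this differential equation over finitely many types, using signed weights that depend linearly on a parameter. Average wealth is a polynomial in the parameter, while its growth factor is exponential in it. The average must therefore vanish. There are enough such averages to force wealth itself to vanish.

\section{Fixing the Set of Consumers}\label{sec:reduction}

\begin{definition}
A \emph{sharing mechanism} is an efficient and strategy-proof mechanism, for a set of at least two agents and the endowment $\omega$, that gives each of them a nonzero bundle at every profile of its cell.
\end{definition}

\begin{proposition}\label{prop:reduction}
If some efficient and strategy-proof mechanism on a cell is not alternately dictatorial, then a sharing mechanism exists.
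\end{proposition}

An agent who receives neither $0$ nor $\omega$ cannot reach either by changing her report. Starting from one divided allocation, we can therefore let a consumer's report vary freely, then add any new consumer who appears, and so on. The Halpern--L\"auchli theorem preserves arbitrarily fine grids of profiles during this process. A limit along the grids is a sharing mechanism, unless one agent's bundle converges to $\omega$. Such an agent would set prices.

\section{Ties Between Prices}\label{sec:ties}

From now on we fix a sharing mechanism, let $n$ be its number of agents, and write $x_i(e)$ and $p(e)$ for its bundles and price. Let $\Lambda(e)$ be the set of all limits of $p(e^m)$ along sequences $e^m\to e$. We call these the \emph{limit prices} at $e$.

\begin{lemma}\label{lem:pad}
On a sufficiently small subcell, all prices lie in a compact subset of the open simplex, and the following holds. If $q\in\Lambda(e)$ and $q'\in\Lambda(e')$, then for some agent $i$,
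\[
u_i(\nabla e_i'(q'))\;u_i'(\nabla e_i(q))\le1.
\]
\end{lemma}

In words, the price cannot move from $q$ to $q'$ when every agent's preference shifts strictly toward what she consumed at $q$. We restrict the mechanism to this subcell. The correspondence $\Lambda$ is then upper hemicontinuous, and $p$ is continuous wherever $\Lambda$ is a singleton.

\begin{proposition}\label{prop:ties}
Every profile has at most $n$ limit prices.
\end{proposition}

Near a profile with $n+1$ limit prices, the mechanism chooses among finitely many alternatives. As in Roberts's theorem, it maximizes a weighted sum of log utilities. This determines the ratios among the bundles of an agent with positive weight, and those ratios are incompatible with market clearing at all the tied prices.

\begin{proposition}\label{prop:continuity}
The price is continuous on some subcell.
\end{proposition}

To see why, take a profile with as many limit prices as possible. If the price could jump arbitrarily near one of them, we could splice that jump into the profile and obtain a larger tie.

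\section{Continuous Prices}\label{sec:cont}

When the price is continuous, each agent's options lie in the budget set through her assigned bundle. This parallels the classical fact that a closed set with unique nearest points is convex.

\begin{lemma}\label{lem:taking}
Suppose that $p$ is continuous on a cell. On some subcell $O$, which is a product of balls:
\begin{enumerate}
\item[(i)] $p(e)\cdot x_i(e_i',e_{-i})\le p(e)\cdot x_i(e)$ for all $e\in O$ and $e_i'\in O_i$;
\item[(ii)] if $e,e'\in O$ and each $e_i'$ is tangent to $(p(e),x_i(e))$, then $p(e')=p(e)$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop:exists}
If the price of a sharing mechanism is continuous on a cell, then some agent sets prices.
\end{proposition}

Market clearing prevents the price from being constant, so some agent can move it. If she reports a preference with an almost flat piece, she absorbs small changes in the others' demands at an almost unchanged price. The main work is to show that this remains true when her own set of options is flat in some directions.

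\begin{proof}[Proof of Theorem~\ref{thm:main}]
A counterexample yields a sharing mechanism by Proposition~\ref{prop:reduction}. Its price is continuous on a subcell by Proposition~\ref{prop:continuity}. Some agent then sets prices by Proposition~\ref{prop:exists}, contrary to Proposition~\ref{prop:setter}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Efficient division of an endowment is incompatible with dominant-strategy incentives as soon as every agent's preference is uncertain within an open set, whatever the numbers of agents and goods. Example~\ref{ex:absorb} shows that uncertainty about only some agents is not enough.

Two questions remain. Our neighborhoods contain preferences whose marginal rates of substitution are close to the estimated ones but whose curvature is very different, and the proof uses such preferences. We do not know whether the theorem holds when curvature is also known almost exactly. The proof also gives no bound on how much efficiency a strategy-proof mechanism must sacrifice on a domain of a given size.

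\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Asplund, E. (1963). A $k$-extreme point is the limit of $k$-exposed points. \emph{Israel Journal of Mathematics} 1, 161--162.

Goswami, M. P., M. Mitra, and A. Sen (2014). Strategy proofness and Pareto efficiency in quasilinear exchange economies. \emph{Theoretical Economics} 9, 361--381.

Halpern, J. D., and H. L\"auchli (1966). A partition theorem. \emph{Transactions of the American Mathematical Society} 124, 360--367.

Hashimoto, K. (2008). Strategy-proofness versus efficiency on the Cobb--Douglas domain of exchange economies. \emph{Social Choice and Welfare} 31, 457--473.

Hurwicz, L. (1972). On informationally decentralized systems. In C. B. McGuire and R. Radner (eds.), \emph{Decision and Organization}. North-Holland.

Hurwicz, L., and M. Walker (1990). On the generic nonoptimality of dominant-strategy allocation mechanisms: A general theorem that includes pure exchange economies. \emph{Econometrica} 58, 683--704.

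Ju, B.-G. (2003). Strategy-proofness versus efficiency in exchange economies: General domain properties and applications. \emph{Social Choice and Welfare} 21, 73--93.

Kato, M., and S. Ohseto (2002). Toward general impossibility theorems in pure exchange economies. \emph{Social Choice and Welfare} 19, 659--664.

Lavi, R., A. Mu'alem, and N. Nisan (2009). Two simplified proofs for Roberts' theorem. \emph{Social Choice and Welfare} 32, 407--423.

Momi, T. (2013). Note on social choice allocation in exchange economies with many agents. \emph{Journal of Economic Theory} 148, 1237--1254.

Momi, T. (2017). Efficient and strategy-proof allocation mechanisms in economies with many goods. \emph{Theoretical Economics} 12, 1267--1306.

Momi, T. (2018). Efficient and strategy-proof allocation mechanisms in economies with local preference domains. Working paper, Doshisha University. Later version: Locally efficient and strategy-proof allocation mechanisms in exchange economies.

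Momi, T. (2020). Efficient and strategy-proof allocation mechanisms in many-agent economies. \emph{Social Choice and Welfare} 55, 325--367.

Roberts, K. (1979). The characterization of implementable choice rules. In J.-J. Laffont (ed.), \emph{Aggregation and Revelation of Preferences}. North-Holland.

Satterthwaite, M. A., and H. Sonnenschein (1981). Strategy-proof allocation mechanisms at differentiable points. \emph{Review of Economic Studies} 48, 587--597.

Schummer, J. (1997). Strategy-proofness versus efficiency on restricted domains of exchange economies. \emph{Social Choice and Welfare} 14, 47--56.

Serizawa, S., and J. A. Weymark (2003). Efficient strategy-proof exchange and minimum consumption guarantees. \emph{Journal of Economic Theory} 109, 246--263.

Tierney, R. (2016). On the manipulability of efficient exchange rules. ISER Discussion Paper 987, Osaka University.

Walker, M. (1980). On the nonexistence of a dominant strategy mechanism for making optimal public decisions. \emph{Econometrica} 48, 1521--1540.

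\endgroup

\appendix
\numberwithin{lemma}{section}
\numberwithin{equation}{section}
\section*{Appendix}

Limits of bounded sequences indexed by $m$ are taken along one fixed free ultrafilter whenever ordinary limits are not available.

\section{Proofs for Section~\ref{sec:setter}}

The first lemma says that an agent who cannot move the price cannot move her wealth.

\begin{lemma}\label{lem:budget}
Suppose that the geometric averages $e^\sigma=(e^0)^{1-\sigma}(e^1)^\sigma$, $\sigma\in[0,1]$, are types. Fix $q\gg0$ and let $x^\sigma=w(\sigma)\nabla\log e^\sigma(q)$ with $w\ge0$. If $u^\sigma(x^\sigma)\ge u^\sigma(x^{\sigma'})$ for all $\sigma,\sigma'$, then $w$ is constant.
\end{lemma}

\begin{proof}
Put $d^\sigma=\nabla\log e^\sigma(q)$. The vector $d^{\sigma'}-d^\sigma$ has size $O(|\sigma'-\sigma|)$ and is orthogonal to $q$, which is proportional to $\nabla u^\sigma(d^\sigma)$. Hence $u^\sigma(d^{\sigma'})\ge(1-C|\sigma'-\sigma|^2)u^\sigma(d^\sigma)$ for a uniform constant $C$. It follows that $w(\sigma)\ge(1-C|\sigma'-\sigma|^2)w(\sigma')$. Apply this in both directions along partitions whose mesh tends to zero.
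\end{proof}

\begin{lemma}\label{lem:expand}
Let $B_j$, $j\in I'$, be finite sets with $|I'|<n$. For $k=1,\dots,n$, let $N_j^k$ be a linear space of signed measures on $B_j$. Suppose that each point mass on $B_j$ can be written as $\mu_j^0+\mu_j^1+\dots+\mu_j^n$, where $\mu_j^l\in N_j^k$ whenever $l\ne k$. Then each point mass on $\prod_jB_j$ is a sum of $(n+1)^{|I'|}$ products $\bigotimes_j\mu_j^{l_j}$, and for each product there is a $k$ with $\mu_j^{l_j}\in N_j^k$ for all $j$.
\end{lemma}

\begin{proof}
Expand the product. In each term, choose $k\in\{1,\dots,n\}$ different from all the $l_j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:setter}]
Suppose that agent $0$ sets prices.

\emph{Step 1: a finite set of tilts.} Let $\chi$ be a smooth cutoff supported in the positive prices and equal to one on the ball used to define tilts. For $k=1,\dots,n$, let $\chi_k$ be a smooth cutoff on $\R^{L-1}$ that equals one on
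\[
A_k=\{z:|s\cdot z-k|\le\tfrac14,\ |z|\le3n\}
\]
and is supported in $\{z:|s\cdot z-k|<\frac12,\ |z|\le4n\}$. For small $\varepsilon,\theta,\Delta>0$, define on the price hyperplane
\begin{gather*}
b_j^0=e_j\exp\Bigl(\varepsilon\chi\cdot\bigl[s\cdot\pi-\tfrac18\sqrt{\Delta^2+|\pi|^2}\bigr]\Bigr),\\
f_{j1}=\log b_j^0-\log b_j^0(q^*),\qquad f_{j2}=s\cdot\pi,\qquad
b_j^{kr}=b_j^0\exp\bigl(\theta\chi_k(\pi/\Delta)f_{jr}\bigr).
\end{gather*}
Let $B_j$ consist of $b_j^0$ and the $b_j^{kr}$ for $k\le n$ and $r\in\{1,2\}$, and let $B=\prod_{j\in I'}B_j$.

The exponent defining $b_j^0$ is $O(\varepsilon)$ in $C^1$, and its Hessian is a negative semidefinite matrix plus $O(\varepsilon)$, uniformly in small $\Delta$. So $b_j^0$ is a type for small $\varepsilon$. On $|\pi|\le4n\Delta$, the eigenvalues of its Hessian are at most $-c\varepsilon/\Delta$ for some $c>0$. The exponent defining $b_j^{kr}$ is supported in that ball, with size $O(\theta\Delta)$, gradient $O(\theta)$, and Hessian $O(\theta/\Delta)$. Fix $\varepsilon$ small and then $\theta$ small relative to $\varepsilon$. For all small $\Delta$, the members of $B_j$ and their geometric averages are then $\delta$-tilts of $e_j$.

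\emph{Step 2: passing to the limit.} Divide the bundles of the agents in $I'$ at stage $m$ by $\max_{b\in B}|X^m(0,b)|$, which is positive by (P2). By (P3), the rescaled bundles are bounded for each $t$ and $b\in B$. By (P1), their limits have the form $w_j(t,b)\nabla\log b_j(q(t))$.

If $b_j$ is replaced by a geometric average of two members of $B_j$, strategy-proofness keeps $j$'s rescaled bundle bounded, and her incentive constraints pass to the limit by homogeneity. Lemma~\ref{lem:budget} shows that $w_j(t,b)$ does not depend on $b_j$.

Let $X(t,b)$ be the sum of the limit bundles and let $V(t,b)=\sum_jw_j(t,b)$. By (P3),
\[
V(t,b)=q(t)\cdot X(t,b)=\min_{t'}q(t)\cdot X(t',b).
\]
Thus $V(\cdot,b)$ is Lipschitz, and for a constant $C$ that depends only on the path,
\begin{equation}\label{eq:lip}
|V(t,b)-V(0,b)|\le Ct\,V(0,b).
\end{equation}
By the envelope theorem, for almost every $t$,
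\begin{equation}\label{eq:ode}
\frac{d}{dt}V(t,b)=\sum_jw_j(t,b)\,\frac{d}{dt}\log b_j(q(t)).
\end{equation}
Our normalization ensures that $\max_bV(0,b)>0$.

\emph{Step 3: vanishing averages.} Let $N_j^k$ be the space of signed measures $\mu$ on $B_j$ for which $\sum_{b_j}\mu(b_j)\log b_j$ is constant on $q^*+\Delta A_k$. Write $[b_j]$ for the point mass at $b_j$, and put $\nu_j^{kr}=([b_j^{kr}]-[b_j^0])/\theta$. Under $\nu_j^{kr}$, the integral of $\log b_j$ is $f_{jr}$ on the $k$th region and zero on the others.

On the $k$th region, every $\log b_j$ is a constant plus a combination of $f_{j1}$ and $f_{j2}$ with coefficients in $[0,2]$. Let $\mu_j^k$ be the same combination of $\nu_j^{k1}$ and $\nu_j^{k2}$, and put $\mu_j^0=[b_j]-\sum_k\mu_j^k$. This is a decomposition as in Lemma~\ref{lem:expand}, with total variations bounded independently of $\Delta$. Since $\mu_j^0$ has mass one, each $N_j^k$ is spanned by its elements of mass one.

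We claim that
\begin{equation}\label{eq:vanish}
\int V(k\Delta,b)\,d\bigotimes_j\mu_j=0\qquad\text{whenever }\mu_j\in N_j^k\text{ for all }j.
\end{equation}
We may assume that each $\mu_j$ has mass one. For $\alpha\in\R$, let $\bar V(t,\alpha)$ be the integral of $V(t,\cdot)$ against $\bigotimes_j(\mu_j+\alpha\nu_j^{k2})$. This is a polynomial in $\alpha$. Each factor has mass one, and for $|t-k\Delta|\le\Delta/4$ it integrates $\log b_j(q(t))$ to a constant plus $\alpha t$. Because $w_j$ does not depend on $b_j$, integrating \eqref{eq:ode} gives $\partial_t\bar V=\alpha\bar V$ on that interval. Therefore
\[
\bar V(k\Delta+\Delta/4,\alpha)=\exp(\alpha\Delta/4)\,\bar V(k\Delta,\alpha)\qquad\text{for all }\alpha.
\]
A nonconstant exponential is not a rational function, so $\bar V(k\Delta,\cdot)=0$. Setting $\alpha=0$ proves \eqref{eq:vanish}.

\emph{Step 4: contradiction.} Expand a point mass on $B$ by Lemma~\ref{lem:expand}, and apply \eqref{eq:vanish} and \eqref{eq:lip} to each term. This gives $\max_bV(0,b)\le C'\Delta\max_bV(0,b)$, with $C'$ independent of $\Delta$. For small $\Delta$, this contradicts Step 2.
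\end{proof}

\section{Proofs for Section~\ref{sec:reduction}}

In the tree of finite binary strings, call a set $A$ \emph{$(h,k)$-dense} if there is a string of length $h$ all of whose extensions of length $h+k$ are initial segments of members of $A$. We use the following form of Theorem 1 of Halpern and L\"auchli (1966).

\begin{quote}
Let $S$ be a subset of a finite product of binary trees. Either $S$ contains a product of $(0,k)$-dense sets for every $k$, or there is an $h$ such that the complement of $S$ contains a product of $(h,k)$-dense sets for every $k$.
\end{quote}

The dense sets can be taken finite. Call a set $Q$ of profiles \emph{thick in} a cell $U=\prod_iU_i$ if, given finitely many non-empty open subsets of each $U_i$, there are finite sets $B_i\subseteq U_i$ that meet all of them and satisfy $\prod_iB_i\subseteq Q$. Such a set is also thick in every subcell. Call $Q$ \emph{thin} if it is thick in no cell.

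\begin{lemma}\label{lem:thick}
If $Q$ is thick in $U$ and $Q'$ is thin, then $Q\setminus Q'$ is thick in $U$. In particular, a finite union of thin sets is thin.
\end{lemma}

\begin{proof}
For each $i$, list a countable base $W_1,W_2,\dots$ of $U_i$ with every member repeated infinitely often. Attach an open set $U_i(a)$ to each string $a$, starting with $U_i$ at the empty string. Let $U_i(a0)=U_i(a)$. Let $U_i(a1)=U_i(a)\cap W_{|a|+1}$ if this is non-empty, and $U_i(a1)=U_i(a)$ otherwise. Every non-empty open subset of $U_i(a)$ then contains $U_i(a')$ for some extension $a'$ of $a$.

For each $m$, thickness gives points $e_i^m(a)\in U_i(a)$, for $|a|\le m$, all of whose combinations lie in $Q$. Let $S$ be the set of tuples $(a_i)$ for which $(e_i^m(a_i))_i\notin Q'$ for a set of $m$ in the ultrafilter. For any finitely many tuples, there is one $m$ at which this condition holds exactly for those in $S$.

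The first alternative of the Halpern--L\"auchli theorem thus makes $Q\setminus Q'$ thick in $U$. In the second alternative, the same strings $a_i$ of length $h$ serve for infinitely many $k$. This makes $Q'$ thick in $\prod_iU_i(a_i)$, which is excluded.
\end{proof}

\begin{lemma}\label{lem:compact}
Near any profile, the supporting prices of all efficient allocations lie in one compact subset of the open simplex.
\end{lemma}

\begin{proof}
Some agent $i$ has wealth at least $p\cdot\omega/n$, so $u_i(x_i)\ge u_i(\omega/n)$. Since $x_i\le\omega$, this confines $x_i$ to a compact subset of $\R^L_{++}$, uniformly for nearby types. The price is proportional to $\nabla u_i(x_i)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
Let $f$ be the mechanism and $\prod_iD_i$ its cell. Call a profile \emph{divided} if nobody receives $\omega$, and fix a divided profile $\bar e$. If agent $j$ consumes at a divided profile, it remains divided after any change in her report. Indeed, every type ranks her bundle strictly between $0$ and $\omega$, so either extreme would violate strategy-proofness.

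For a set $J$ of agents, let $Q_J$ be the set of $e_J\in\prod_{i\in J}D_i$ for which $(e_J,\bar e_{-J})$ is divided. If $j$ consumes at $\bar e$, then $Q_{\{j\}}=D_j$. We can therefore choose a maximal non-empty $J$ such that $Q_J$ is not thin. For $j\notin J$, the part of $Q_J$ on which $j$ consumes is thin, because its product with $D_j$ is contained in $Q_{J\cup\{j\}}$. By Lemma~\ref{lem:thick}, the set $G\subseteq Q_J$ on which only members of $J$ consume is not thin.

For $I\subseteq J$ and $\eta>0$, let $G(I,\eta)$ be the part of $G$ on which $|f_i|\ge\eta$ for all $i\in I$. The sets $G(\{i\},|\omega|/n)$ cover $G$, so one of them is not thin. Choose a maximal non-empty $I$ such that some $G(I,\eta)$ is not thin. Let $G(I,\eta)$ be thick in a cell $U\subseteq\prod_{i\in J}D_i$ small enough for Lemma~\ref{lem:compact} to apply to the agents in $J$. By maximality and Lemma~\ref{lem:thick}, for every $m$ the set
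\[
G^m=\{e\in G(I,\eta):|f_j(e,\bar e_{-J})|<1/m\text{ for all }j\in J\setminus I\}
\]
is thick in the same cell $U$.

Choose $\prod_iB_i^m\subseteq G^m$ such that $B_i^m$ meets the first $m$ members of a countable base of $U_i$. For $e_i\in U_i$, let $e_i^m$ be a nearest point of $B_i^m$. Then $e_i^m\to e_i$.

Suppose that $I=\{0\}$. Agent $0$'s bundle at $(e^m,\bar e_{-J})$ then converges to $\omega$ for every $e\in U$. Take a type in $U_0$, the price $q^*$ at which it demands a multiple of $\omega$, and a short straight price path from $q^*$. Choose $e_0^t\in U_0$ tangent to $(q(t),\omega)$, and let $I'=J\setminus\{0\}$. Use the approximations above as the reports in Definition~\ref{def:setter}, with any $e_j\in U_j$ and a small $\delta$.

Condition (P1) holds because the price is proportional to agent $0$'s utility gradient. Condition (P2) holds by the definition of $G$. Type $e_0^{t,m}$ weakly prefers $\omega-X^m(t,b)$ to $\omega-X^m(t',b)$. By concavity, (P3) holds with $r^m$ her normalized utility gradient at the latter bundle. This contradicts Proposition~\ref{prop:setter}.

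Hence $|I|\ge2$. Fix types in $U_j$ for $j\in J\setminus I$, and define $x_i(e_I)=\lim_mf_i(e^m,\bar e_{-J})$ for $i\in I$. These bundles are nonzero and sum to $\omega$. They are supported by the limit of the prices, which is positive by Lemma~\ref{lem:compact}, so the allocation is efficient. Since $e_i^m$ depends only on $e_i$, the incentive constraints of $f$ pass to the limit. Thus $x$ is a sharing mechanism on $\prod_{i\in I}U_i$.
\end{proof}

\section{Proofs for Section~\ref{sec:ties}}

\begin{proof}[Proof of Lemma~\ref{lem:pad}]
Compactness follows from Lemma~\ref{lem:compact}. Say that $e_i''$ \emph{steepens} $e_i$ at $q$ if $e_i''\ge\kappa e_i$ for some $\kappa>0$, with equality exactly at $q$ among positive prices. By \eqref{eq:dual}, we then have $u_i''\le u_i/\kappa$ in the interior, with equality exactly on the ray through $\nabla e_i(q)$.

If $p(e)=q$, the two incentive constraints between $e_i$ and $e_i''$ force $i$ to receive the same bundle under both reports. The price therefore remains $q$. Changing one agent at a time, we see that steepening every type at $p(e)$ preserves the price.

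Now take a small subcell around a profile $e^\circ$. Since the reverse inequality is strict, it is enough to prove the assertion for $q=p(e)$ and $q'=p(e')$. Suppose that it fails. Fix $i$, drop the subscript, and write $d=\nabla e(q)$ and $d'=\nabla e'(q')$. Choose $\kappa$ with $1/u(d')<\kappa<u'(d)$. By \eqref{eq:dual},
\[
p\cdot d>\kappa e'(p)\quad\text{and}\quad\kappa\,p\cdot d'>e(p)
\]
on the closed simplex. In particular, $q\ne q'$. For small $\theta>0$, the types
\[
A(p)=(1-\theta)p\cdot d+\theta e(p),\qquad A'(p)=\kappa\bigl[(1-\theta)p\cdot d'+\theta e'(p)\bigr]
\]
satisfy $A>\kappa e'$ and $A'>e$. Moreover, $A\ge e$ with equality only at $q$, and $A'\ge\kappa e'$ with equality only at $q'$.

Fix $\delta$ such that the original cell contains the product of the $2\delta$-balls around $e^\circ$. As the subcell shrinks, $\kappa$ tends to one uniformly. We may therefore assume that $e^\circ+\delta$ exceeds both $e$ and $\kappa e'$. With little enough smoothing, $M(A,A',e^\circ+\delta)$ equals $A$ near $q$, equals $A'$ near $q'$, and exceeds $\max(e,\kappa e')$ elsewhere. It lies in the original domain, and it steepens both $e$ at $q$ and $e'$ at $q'$. Doing this for every agent produces a profile whose price is both $q$ and $q'$.
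\end{proof}

\begin{lemma}\label{lem:compare}
Let $q\in\Lambda(e)$ and $q'\in\Lambda(e')$, and suppose that every $\varphi_i=\log(e_i'/e_i)$ is stationary at $q$. Let $r_i$ be the price at which $e_i$ demands a multiple of $\nabla e_i'(q')$.
\begin{enumerate}
\item[(i)] If every $\varphi_i$ is also stationary at $q'$, then $\varphi_i(q')\le\varphi_i(q)$ for some $i$.
\item[(ii)] If the $\varphi_i$ have the same set $Z$ of global minimizers and $q\in Z$, then $q'\in Z$.
\item[(iii)] If $q$ is the unique minimizer of every $\varphi_i$ on a neighborhood containing all the $r_i$, then $q'=q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Stationarity gives $u_i'(\nabla e_i(q))=\exp(-\varphi_i(q))$. Also,
\[
u_i(\nabla e_i'(q'))=\frac{r_i\cdot\nabla e_i'(q')}{e_i(r_i)}\ge\exp\varphi_i(r_i).
\]
By Lemma~\ref{lem:pad}, $\varphi_i(r_i)\le\varphi_i(q)$ for some $i$. If $\varphi_i$ is stationary at $r_i$ or at $q'$, then $r_i=q'$. All three claims follow.
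\end{proof}

In (iii), the $r_i$ are close to $q$ whenever $q'$ is. This is uniform over profiles $e'$ that agree near $q$ up to a constant factor for each agent.

\begin{lemma}\label{lem:exchange}
Let $q\in\Lambda(e)$ and $q'\in\Lambda(e')$. Suppose that each ratio $e_i'/e_i$ takes a single value on a neighborhood of $\{q,q'\}$. Then $q\in\Lambda(e')$.
\end{lemma}

\begin{proof}
Assume $q\ne q'$. Let $\beta$ be a penalty for $\{q,q'\}$, and let $\chi$ be a cutoff equal to one near $q$ and zero near $q'$. Put $e_i''=e_i'\exp(\beta-\tau\chi)$. At $\tau=0$, Lemma~\ref{lem:compare}(ii) gives $\Lambda(e'')\subseteq\{q,q'\}$. For small $\tau>0$, the price $p(e'')$ is therefore close to $q$ or $q'$. By part (iii), applied with $e$ or $e'$ respectively, it equals one of them. Part (i), applied with $e$, excludes $q'$. So $p(e'')=q$, and $e''$ can be taken arbitrarily close to $e'$.
\end{proof}

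\begin{proof}[Proof of Proposition~\ref{prop:ties}]
Suppose that $q_1,\dots,q_{n+1}\in\Lambda(e)$ are distinct. Let $\beta$ be a penalty for this set. Let $\chi_k$ be cutoffs with disjoint supports and values in $[0,1]$, each equal to one on a neighborhood $Z_k$ of $q_k$. For small vectors $\tau^1,\dots,\tau^{n+1}\in\R^n$, put
\[
e_i^\tau=e_i\exp\Bigl(\beta-\sum_k\tau_i^k\chi_k\Bigr).
\]
This type assigns utility $\exp(\tau_i^k)$ to the bundle $d_i^k=\nabla e_i(q_k)$.

\emph{Step 1: weights.} By Lemma~\ref{lem:compare}(ii), upper hemicontinuity, and Lemma~\ref{lem:compare}(iii), there is an $\varepsilon>0$ such that $p(e^\tau)$ is one of the $q_k$ whenever $|\tau|_\infty\le\varepsilon$. We then say that $\tau$ \emph{selects} $k$. Lemma~\ref{lem:compare}(i) gives two properties:
\begin{enumerate}
\item[(a)] If $\tau^k\gg\tau^l$, then $\tau$ does not select $l$.
\item[(b)] If $\tau$ selects $k$ and $\hat\tau^k-\hat\tau^l\gg\tau^k-\tau^l$, then $\hat\tau$ does not select $l$.
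\end{enumerate}

Fix $k\ne l$ and $v\in\R^n$ small relative to $\varepsilon$. For $|t|\le\varepsilon/2$, set $\tau^k=v-t\one$, $\tau^l=0$, and all other vectors equal to $-\varepsilon\one$. By (a), either $k$ or $l$ is selected. By (a) and (b), the selection changes from $k$ to $l$ at a threshold $t=\phi_{kl}(v)\in[\min_iv_i,\max_iv_i]$. By (b), any admissible $\tau$ with $\tau^k-\tau^l=v-t\one$ rejects $l$ if $t<\phi_{kl}(v)$, and rejects $k$ if $t>\phi_{kl}(v)$.

For distinct $k,l,r$ and small $v+v'+v''=0$, it follows that
\[
\phi_{kl}(v)+\phi_{lr}(v')+\phi_{rk}(v'')=0.
\]
Otherwise we could choose three numbers $t$ that sum to zero and lie all below, or all above, their thresholds. A $\tau$ with the corresponding differences, and with its other vectors at $-\varepsilon\one$, would select nothing. The same argument gives $\phi_{kl}(v)=-\phi_{lk}(-v)$.

Hence $\phi_{kl}(v)+\phi_{lr}(v')=\phi_{kr}(v+v')$. Since $\phi_{kl}(0)=0$ and $n+1\ge3$, all these functions coincide near zero and are additive there. A bounded locally additive function is linear. Thus they equal $\gamma\cdot v$, where $\gamma\ge0$ and $\sum_i\gamma_i=1$. Every small $\tau$ selects a maximizer of $\gamma\cdot\tau^k$.

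The same conclusion holds with $\beta$ replaced by any of the penalties $\beta(1-\chi_k/2)$. The vector $\gamma$ is unchanged, because (b) also holds between profiles built from different penalties.

\emph{Step 2: agents with zero weight do not affect the price.} For each $j$ with $\gamma_j=0$, multiply $e_j^\tau$ by $\exp(\sigma_j)$, where $\sigma_j$ is smooth, supported in $\bigcup_kZ_k$, and small in $C^2$. Call the resulting profile $e^{\tau,\sigma}$. Let $\tau$ be small, and let $k$ uniquely maximize $\gamma\cdot\tau^k$. We claim that $q'=p(e^{\tau,\sigma})$ equals $q_k$.

By upper hemicontinuity, $q'$ is close to some $q_l$. Suppose that $l\ne k$. Obtain $\hat\tau$ from $\tau$ by raising $\tau_i^l$ for every $i$. For agents of zero weight, raise it by a fixed small amount that exceeds $2\sup|\sigma_i|$. For the others, raise it so little that $\hat\tau$ still selects $k$. Apply Lemma~\ref{lem:pad} to $e^{\hat\tau}$ and $e^{\tau,\sigma}$, with $\sigma_i=0$ for agents of positive weight. For every $i$, the product in that lemma is at least
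\[
\exp(\hat\tau_i^l-\tau_i^l-2\sup|\sigma_i|)>1.
\]
This contradiction shows that $l=k$. The argument applies to each of the penalties in Step 1.

Now suppose that $q'\ne q_k$. For $\theta\in(0,1]$, the price at $e^{\theta\tau,\sigma}$ lies in $Z_k$. Lemma~\ref{lem:exchange} gives $q'\in\Lambda(e^{\theta\tau,\sigma})$, and letting $\theta\to0$ gives $q'\in\Lambda(e^{0,\sigma})$.

Let $\tilde e$ be built from the penalty $\beta(1-\chi_k/2)$, the same $\sigma$, and a small $\tilde\tau$ whose unique maximizer is some $l\ne k$. Its price $\tilde q$ lies in $Z_l$, so $u_i^{0,\sigma}(\nabla\tilde e_i(\tilde q))=\exp(-\tilde\tau_i^l)$. At $\tilde\tau=0$ we have $\tilde e_i\le e_i^{0,\sigma}$, with strict inequality at $q'$ because $\beta(q')>0$. By \eqref{eq:dual}, $\tilde u_i(\nabla e_i^{0,\sigma}(q'))$ therefore converges to a number greater than one as $\tilde\tau\to0$. This holds for every $i$ and contradicts Lemma~\ref{lem:pad}.

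\emph{Step 3: market clearing.} Label an agent of positive weight $0$. The vectors $d_0^k$ lie on distinct rays, so we may assume that none of $d_0^1,\dots,d_0^n$ is proportional to $\omega$. For $k\le n$, choose $\ell^k$ with $\ell^k\cdot\omega=0$ and $\ell^k\cdot d_0^k=1$. Note that $\ell^k$ is not proportional to $q_k$.

Give each agent $j\ne0$ a set of types indexed by $a_j\in\{0,1\}^n$, using a small $\theta>0$.
\begin{itemize}
\item If $\gamma_j>0$, set $\tau_j^k=\theta a_j^k$ for $k\le n$ and $\tau_j^{n+1}=0$. Put $\psi_j^k(a_j)=\exp(-\gamma_j\tau_j^k/\gamma_0)$.
\item If $\gamma_j=0$, set $\tau_j=0$ and $\sigma_j=\theta\sum_ka_j^k\sigma^k$. Here $\sigma^k$ is supported in $Z_k$ and, extended homogeneously of degree zero, satisfies $\ell^k\cdot\nabla\sigma^k(q_k)\ne0$. Put $\psi_j^k(a_j)=\ell^k\cdot\nabla\log e_j^{\tau,\sigma}(q_k)$.
\end{itemize}
In both cases, $\psi_j^k$ is a nonconstant function of the $k$th bit alone. So $\psi_j^1,\dots,\psi_j^n$ are linearly independent.

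For small $\theta$, agent $0$ has, for each $k$, one report that selects $k$ at every $a$. By strategy-proofness, all her reports that select $k$ at $a$ give her the same bundle, which we write as $c^k(a)d_0^k$. All alternatives tie when $\tau_0^k=-\sum_{j\ne0}\gamma_j\tau_j^k/\gamma_0$ for every $k$. Types arbitrarily close to this one select each $k$, so it is indifferent among these bundles. Hence
\[
c^k(a)=c(a)\prod_{j\ne0}\exp(\gamma_j\tau_j^k/\gamma_0)
\]
for some $c(a)>0$ that does not depend on $k$.

Fix $k\le n$ and a report of agent $0$ that selects $k$ at every $a$. If $\gamma_j>0$, agent $j$'s bundle lies on a fixed ray, so it does not depend on $a_j$. If $\gamma_j=0$, her wealth does not depend on $a_j$, by Step 2 and Lemma~\ref{lem:budget}. Apply $\ell^k$ to $\sum_ix_i=\omega$ and divide by the product above. This gives
\[
c(a)=\sum_{j\ne0}\psi_j^k(a_j)\,h_j^k(a_{-j})
\]
for some functions $h_j^k$.

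Let $N_j^k$ be the space of signed measures that integrate $\psi_j^k$ to zero. Then $c$ integrates to zero against $\bigotimes_j\mu_j$ whenever $\mu_j\in N_j^k$ for all $j$. By linear independence, there are measures $\nu_j^l$ that integrate $\psi_j^k$ to one if $k=l$ and to zero otherwise. The measures $\mu_j^l=\psi_j^l(a_j)\nu_j^l$ and $\mu_j^0=[a_j]-\sum_l\mu_j^l$ satisfy the hypothesis of Lemma~\ref{lem:expand}. Therefore $c=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:continuity}]
By Proposition~\ref{prop:ties}, some profile $e$ has a largest set of limit prices, say $\{q_1,\dots,q_r\}$. If $r=1$, we are done. Otherwise, let $\hat e_i=e_i\exp(\hat\beta)$ and $\check e_i=e_i\exp(\check\beta)$, where $\hat\beta$ is a penalty for $\{q_1\}$ and $\check\beta$ is a penalty for $\{q_2,\dots,q_r\}$. Lemma~\ref{lem:compare}(ii) gives $\Lambda(\hat e)=\{q_1\}$. It also gives $q_k\in\Lambda(\check e)$ for $k\ge2$, by adding an arbitrarily small penalty for $\{q_k\}$.

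We claim that every profile near $\hat e$ has only one limit price. Suppose instead that there are profiles $e'$ arbitrarily close to $\hat e$ with two limit prices, both necessarily close to $q_1$. Consider the types
\[
\tilde e_i^{\,t}=M(\exp(t)e_i',\check e_i),\qquad|t|\le t_0.
\]
Take the smoothing, $t_0$, and $\|e_i'-\hat e_i\|$ small. Then $\tilde e_i^{\,t}=\exp(t)e_i'$ on a fixed neighborhood $Z$ of $q_1$, and $\tilde e_i^{\,t}=\check e_i$ on a fixed neighborhood $Z'$ of $\{q_2,\dots,q_r\}$, where $Z$ and $Z'$ are disjoint.

When $e'=\hat e$, Lemma~\ref{lem:compare}(ii), applied with $e$, shows that $\Lambda(\tilde e^{\,t})$ is contained in $\{q_1\}$ for $t<0$, in $\{q_2,\dots,q_r\}$ for $t>0$, and in their union for $t=0$. Now let $e'$ be close enough to $\hat e$. By upper hemicontinuity, all limit prices lie in $Z\cup Z'$, with those at $-t_0$ in $Z$ and those at $t_0$ in $Z'$. Since $\Lambda$ has a closed graph and the interval is connected, some $\tilde e^{\,t}$ has a limit price in each of $Z$ and $Z'$.

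By Lemma~\ref{lem:exchange}, $\Lambda(\tilde e^{\,t})$ contains both limit prices of $e'$ and all of $q_2,\dots,q_r$. This contradicts the maximality of $r$.
\end{proof}

\section{Proofs for Section~\ref{sec:cont}}

\begin{proof}[Proof of Lemma~\ref{lem:taking}]
(i) Fix $i$ and $e_{-i}$, and drop the subscript. Let $q$ be the price under the report $e$. Rescale all of this agent's bundles so that she receives $x=\nabla e(q)$. Every option available to her then has $u\le1$.

No other option has $u=1$. Such an option would be $\nabla e(p)$ for some $p\ne q$. It would be the unique best option of types arbitrarily close to $e$ that steepen $e$ at $p$, contrary to continuity of the price.

Let $z$ be her bundle under another report in $O_i$, and suppose that $q\cdot z>q\cdot x$. If $O$ is small, continuity of the price and the two incentive constraints make $z$ uniformly close to $x$. For a fixed small $\delta>0$, consider
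\[
e^\kappa(p)=M\bigl(e(p),\ \kappa[p\cdot z+\theta e(p)]\bigr),\qquad\kappa\ge1-\delta.
\]
Since $p\cdot x\ge e(p)$, these types lie in the cell on which the price is continuous, provided that $\delta$, the smoothing parameter $\eta$, and $O$ are small. Put $\theta'=\theta/u(z)$ and $z'=(1-\eta)z/(1+\theta')$. Take $\eta$ and $\theta$ so small that $q\cdot z'>q\cdot x$ and $(1-\delta)(1+\theta')<1$.

Let $y^\kappa$, $p^\kappa$, and $t^\kappa=u^\kappa(y^\kappa)$ be the bundle, price, and utility of type $e^\kappa$. Because $x$ and $z$ are available,
\[
t^\kappa\ge1\quad\text{and}\quad t^\kappa\ge\frac1{\kappa(1+\theta')}.
\]
Let $\alpha^\kappa\in[0,1]$ be the first partial derivative of $M$, evaluated at the arguments given by $p^\kappa$. It is continuous in $\kappa$. The second partial derivative is at least $(1-\eta)(1-\alpha^\kappa)$, and is zero if $\alpha^\kappa=1$. From $y^\kappa=t^\kappa\nabla e^\kappa(p^\kappa)$ we obtain
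\begin{equation}\label{eq:chord}
y^\kappa\ge\alpha^\kappa\nabla e(p^\kappa)+(1-\alpha^\kappa)z'.
\end{equation}

If $\alpha^\kappa=1$, then $u(y^\kappa)=t^\kappa$, so $t^\kappa=1$, $y^\kappa=x$, and $p^\kappa=q$. This is the case for large $\kappa$. It is not the case at $\kappa=1-\delta$, where $t^\kappa>1$. By continuity, there are values of $\kappa$ along which $\alpha^\kappa<1$, $\alpha^\kappa\to1$, and $p^\kappa\to q$. Since $u(\nabla e(p^\kappa))=1$ and $\nabla u(x)\cdot(z'-x)>0$, inequality \eqref{eq:chord} eventually gives $u(y^\kappa)>1$. This is a contradiction.

(ii) A type tangent to $(p(e),x_i(e))$ has $x_i(e)$ as its unique best bundle in the budget set. By (i), it receives that bundle, so the price is unchanged. Replace the types one at a time.
\end{proof}

\begin{lemma}\label{lem:incompatible}
Fix $e^*\in O$ with price $q^*$. Let two profiles in $O$ have distinct prices $q,q'$ and bundles proportional to $d_i,d_i'$. If the prices are close enough to $q^*$, and the directions of $d_i,d_i'$ are close enough to that of $x_i(e^*)$, then for some $i$,
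\[
(q\cdot d_i')(q'\cdot d_i)\le(q\cdot d_i)(q'\cdot d_i').
\]
\end{lemma}

\begin{proof}
Otherwise, for each $i$ we can scale $d_i$ and $d_i'$ so that both are close to $\nabla e_i^*(q^*)$, with $q\cdot d_i<q\cdot d_i'$ and $q'\cdot d_i'<q'\cdot d_i$. Take types $a,a'$ with $\nabla a(q)=d_i$ and $\nabla a'(q')=d_i'$. For a fixed small $\delta$, and for small enough $\theta$ and smoothing, the type
\[
M\bigl((1-\theta)p\cdot d_i+\theta a,\ (1-\theta)p\cdot d_i'+\theta a',\ e_i^*+\delta\bigr)
\]
lies in $O_i$ and is tangent to both $(q,d_i)$ and $(q',d_i')$. By Lemma~\ref{lem:taking}(ii), the profile of these types has both price $q$ and price $q'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exists}]
We work in the cell $O$ of Lemma~\ref{lem:taking}.

\emph{Step 1: the price is not constant.} Suppose that it always equals $q$. Choose $\ell$ not proportional to $q$, with $\ell\cdot\omega\ne0$. Give each agent two types that differ by a small perturbation and have different values of $\ell\cdot\nabla\log e_i(q)$. Choose a signed measure of mass one on them that integrates this quantity to zero. By Lemma~\ref{lem:budget}, an agent's wealth is the same under her two types. Integrating $\sum_i\ell\cdot x_i=\ell\cdot\omega$ against the product measure gives $0=\ell\cdot\omega$, a contradiction.

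Hence there are an agent $0$ and a profile $e^*_{-0}$ such that $p(\cdot,e^*_{-0})$ is not constant. Since $O_0$ is connected, this function takes uncountably many values.

\emph{Step 2: a face of least dimension.} For $b\in O_{-0}$, let $K(b)$ be the closed convex hull of $\{x_0(e_0,b):e_0\in O_0\}$. Call $(x,q)$ a \emph{support pair} if $x$ maximizes $q\cdot x$ on $K(b)$. Call it \emph{attainable} if some type in $O_0$ is tangent to it. By Lemma~\ref{lem:taking}(i), every type in $O_0$ receives a best bundle in $K(b)$. So a tangent type receives $x$, at price $q$. The attainable pairs form a relatively open subset of the support pairs.

Write $K=K(e^*_{-0})$, and let $F(q)$ be the face of $K$ exposed by $q$. Let $k$ be the least dimension of $F(q)$ over attainable pairs. At most countably many prices expose faces of dimension $L-1$, so $k\le L-2$.

Asplund's (1963) theorem states the following. If a point of a convex body is not the center of a $k$-dimensional disc in the body, then it is a limit of points lying in exposed faces of dimension less than $k$. Apply it to the sum of $K$ and the unit ball. The map $(x,q)\mapsto x+q/|q|$ identifies the support pairs with the boundary of this body, and its exposed faces are translates of the $F(q)$. We conclude that
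\begin{equation}\label{eq:disc}
\text{for every attainable pair $(x,q)$ of $K$, the point $x$ is the center of a $k$-dimensional disc in $F(q)$.}
\end{equation}

Choose an attainable pair $(\bar x,q^*)$ with $\dim F(q^*)=k$, and a tangent type $e_0^*\in O_0$. Normalize prices by $p\cdot\bar x=1$. Write prices as $q^*+\pi$, and bundles as $h\bar x+\xi$ with $q^*\cdot\xi=0$. The value of such a bundle is $h+\pi\cdot\xi$. We use dual coordinates on $\R^{L-1}$ for $\pi$ and $\xi$.

Define the finite convex function
\[
g(\xi)=1-\max\{h:h\bar x+\xi\in K-\R^L_+\}.
\]
For small $\pi$, the set $\Phi(\pi)=\{\xi:\pi\in\partial g(\xi)\}$ is the face $F(q^*+\pi)$ in these coordinates. The set $\Phi(0)$ is a neighborhood of zero in a $k$-dimensional subspace $T$. Choose a unit vector $s\perp T$.

We also fix two constants. Let $\chi$ be a cutoff equal to one near $q^*$. Choose $c>0$ so small that, for all small $\pi_0$ and all $m\ge1$, the function
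\begin{equation}\label{eq:flat}
e_0^*-c\chi\sqrt{m^{-2}+|\pi-\pi_0|^2}
\end{equation}
is a type in $O_0$ and remains concave after subtracting $e_0^*/2$. Then choose $\rho>0$ small relative to $c$, and small enough that:
\begin{itemize}
\item $\Phi(0)$ contains the $\rho$-ball of $T$;
\item every pair $(q^*+\pi,\bar x+\nu)$ with $|\pi|,|\nu|\le2\rho$ has a continuously chosen tangent type in $O_0$, and is close enough for Lemma~\ref{lem:incompatible}.
\end{itemize}

\emph{Step 3: a price path.} For small $t\ge0$, let $\xi(t)$ minimize $g(\xi)-ts\cdot\xi$ on $T^\perp$. Since zero is the only minimizer of $g$ on $T^\perp$, we have $\xi(t)\to0$ as $t\to0$. There is a $y(t)\in T$ such that $\pi(t)=ts+y(t)$ lies in $\partial g(\xi(t))$. Monotonicity of $\partial g$, applied against the $\rho$-ball in $\Phi(0)$, gives $\rho|y(t)|\le|\pi(t)||\xi(t)|$. Hence $y(0)=0$ and $\pi(t)\to0$.

As $t\to0$, the compact set $\Phi(\pi(t))$ lies within $o(1)$ of $T$. We claim that its orthogonal projection onto $T$ contains the $\rho$-ball. The projection is convex and contains zero. If the claim failed, it would have a boundary point relative to $T$ of norm at most $\rho$. Take an extreme point of the fiber over that point. It gives an attainable pair, so by \eqref{eq:disc} it is the center of a $k$-dimensional disc in the face. Extremality makes the projection injective on that disc. The image is then a neighborhood of the boundary point in $T$, which is absurd.

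Given small $t,t'$ with $y(t)\ne y(t')$, let $v$ be the unit vector in the direction of $y(t')-y(t)$. Take $\xi\in\Phi(\pi(t))$ whose projection is $\rho v$. Then
\[
0\le(\pi(t')-\pi(t))\cdot(\xi(t')-\xi)\le-\rho|y(t')-y(t)|+o(1)|t'-t|.
\]
Therefore
\begin{equation}\label{eq:straight}
|y(t')-y(t)|=o(1)|t'-t|\qquad\text{as }t,t'\to0.
\end{equation}
In particular, $q(t)=q^*+\pi(t)$ is a price path on a short interval.

\emph{Step 4: the path survives tilts.} We claim that there is a $\delta>0$ with the following property. For every $t\le\delta$ and every profile $b$ of $\delta$-tilts of $e^*_{-0}$, the set $K(b)$ has an attainable pair with price $q(t)$ and bundle proportional to some $\bar x+\nu$ with $|\nu|\le2\rho$.

Suppose not, and take a sequence of counterexamples with $t\to0$ and $b\to e^*_{-0}$. Rescale $K(b)$ so that $x_0(e_0^*,b)$ has $h=1$, and define $g_b$ from it as before. Let $\xi_b$ and $\pi_b$ be the coordinates of that bundle and its price. Then $g_b(\xi_b)=0$, $\pi_b\in\partial g_b(\xi_b)$, and $(\xi_b,\pi_b)\to0$ by continuity.

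Let $\rho v$ minimize $g_b(\xi)-\pi(t)\cdot\xi$ over $|\xi|\le\rho$. Comparison with $\xi_b$ gives $g_b(\rho v)\to0$. There is a $\lambda\ge0$, equal to zero unless $|v|=1$, such that
\[
\pi'=\pi(t)-\lambda v\in\partial g_b(\rho v).
\]
The inequality $(\pi'-\pi_b)\cdot(\rho v-\xi_b)\ge0$ forces $\lambda\to0$. So this support pair is eventually attainable, with direction $\bar x+\nu'$ and $\nu'=\rho v+o(1)$. Since we have a counterexample, $\lambda>0$ and $|v|=1$.

Pass to a subsequence with $v\to\bar v$. The tangent types of agent $0$ converge, and continuity shows that at the limit profile she receives a multiple of $\bar x+\rho\bar v$ at price $q^*$. That bundle lies in $F(q^*)$. Hence $\bar v\in T$, and $\bar v\perp s$.

Compare this outcome with the attainable pair of $K$ at $\pi''=\pi(t+\lambda)$ and $\xi(t+\lambda)$. Its direction is $\bar x+\nu''$ with $\nu''\to0$. By \eqref{eq:straight},
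\[
\pi'-\pi''=-\lambda(\bar v+s+o(1)).
\]
For agent $0$,
\[
(1+\pi''\cdot\nu')(1+\pi'\cdot\nu'')-(1+\pi'\cdot\nu')(1+\pi''\cdot\nu'')
=-(\pi'-\pi'')\cdot(\nu'-\nu'')+o(\lambda)=\lambda(\rho+o(1))>0.
\]
For $j\ne0$, write $q'=q^*+\pi'$ and $q''=q^*+\pi''$. The tilt condition and $1-\sqrt2/4>0$ imply that $b_j/e_j^*$ is eventually smaller at $q'$ than at $q''$. By \eqref{eq:dual},
\[
(q''\cdot\nabla b_j(q'))(q'\cdot\nabla e_j^*(q''))>b_j(q'')e_j^*(q')>b_j(q')e_j^*(q'')
=(q'\cdot\nabla b_j(q'))(q''\cdot\nabla e_j^*(q'')).
\]
Every agent violates the inequality of Lemma~\ref{lem:incompatible}. This proves the claim.

\emph{Step 5: agent $0$ sets prices.} Let $e^m=e_0^{t,m}$ be the type \eqref{eq:flat} with $\pi_0=\pi(t)$, and let $e^\infty$ be its uniform limit. The other agents report their tilts $b$ exactly. Put $q=q(t)$, and let $x$ be the bundle found in Step 4.

On the price hyperplane, the superdifferential of $e^\infty$ at $q$ is a ball of radius $c$ whose center tends to zero with $t$. Since $\rho$ is small relative to $c$, a multiple of $p\mapsto p\cdot x$ supports $e^\infty$ at $q$, after reducing $\delta$ if necessary. Hence $u^m(x)\to q\cdot x/e^\infty(q)$ by \eqref{eq:dual}.

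Let $x^m=u^m(x^m)\nabla e^m(p^m)$ be agent $0$'s bundle at $(e^m,b)$, where $p^m$ is the price. Strategy-proofness gives $u^m(x^m)\ge u^m(x)$, while $q\cdot x^m\le q\cdot x$ because $(x,q)$ is a support pair. It follows that $q\cdot\nabla e^m(p^m)-e^m(q)\to0$. Since $e^m-e_0^*/2$ is concave,
\[
q\cdot\nabla e^m(p^m)-e^m(q)\ge\tfrac12\bigl[q\cdot\nabla e_0^*(p^m)-e_0^*(q)\bigr]\ge0.
\]
The prices lie in a compact set, and the bracket vanishes only at $q$. So $p^m\to q$, which is (P1). Condition (P2) holds because the mechanism is sharing. Condition (P3) is Lemma~\ref{lem:taking}(i) with $r^m=p^m$.
\end{proof}

\end{document}
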